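# Three-stack-sortable $r$-permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the $r$-permutations that are sorted by three passes through a stack, keeping track of descents of all types. A functional equation with two catalytic variables gives these numbers in polynomial time. For every $r$ and all positive weights on the descents, we prove that the weighted number is asymptotic to $C\rho^{-n}n^{-3}(\log n)^{-2}$. We also obtain an asymptotic formula for the number with prescribed descents, and we show that the counting series is not D-finite for any $r$.

## 1. Introduction

Stack sorting goes back to Knuth [10], and its iterates were first studied by West [11]. One pass sorts a Catalan number of permutations of $[n]$. For two passes, West guessed the number $2(3n)!/((n+1)!(2n+1)!)$, and Zeilberger [13] proved it. Xu [12] extended this formula to $r$-permutations with descents of all types. For three passes, his thesis gives a system with infinitely many unknown series and leaves it unsolved.

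Defant [6] later counted ordinary three-stack-sortable permutations in polynomial time, also by descents and peaks. He extended the method to families of binary trees [7]. These do not include the trees of $r$-permutations for $r\ge2$. Defant, Elvey Price and Guttmann [8] turned the recurrence into a functional equation. From 1000 terms they predicted a singularity with a logarithmic factor and an exponent near 2.

### 1.1. The generalization

An *$r$-permutation* of $[n]$ is a word with $r$ copies of each letter, in which no larger letter stands between two equal letters. If $\pi=\alpha_0n\alpha_1n\cdots n\alpha_r$, put
$$S(\pi)=S(\alpha_0)\cdots S(\alpha_r)\,n,\qquad S(\emptyset)=\emptyset .$$
This is an ordinary permutation. We call $\pi$ *three-stack-sortable* if $S^3(\pi)$ is increasing.

For $1\le i\le r$, a letter is a *descent of type $i$* if its $i$th copy is immediately followed by a smaller letter. It is a descent of type $0$ if its first copy is immediately preceded by a smaller letter. If there are $k_i$ descents of type $i$, then $k_0+\cdots+k_r=n-1$, and we give $\pi$ the weight $x_0^{k_0}\cdots x_r^{k_r}$. Xu's main theorem says that the number of two-stack-sortable $r$-permutations with these descents is
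$$\frac1{n^2}\prod_{i=0}^r\frac n{n-k_i}\binom{2n-1-k_i}{k_i}.$$

Let $W(k_0,\dots,k_r)$ be the corresponding number for three passes. Let $W_n$ be the total weight in size $n$, and put $W(t)=\sum_{n\ge1}W_nt^n$.

**Theorem 1.1.** *Fix $r\ge1$.*

1. *The numbers $W(k_0,\dots,k_r)$ are determined by equation (2.1) below, and can be computed in time polynomial in $n$.*
2. *For all positive $x_0,\dots,x_r$ there are $C,\rho>0$ such that*
$$W_n\sim C\rho^{-n}n^{-3}(\log n)^{-2}.$$
*If the $x_i$ are positive integers, $W(t)$ is not D-finite.*
3. *There are $C',\rho,\omega>0$ such that, uniformly for $k_0+\cdots+k_r=n-1$,*
$$W(k_0,\dots,k_r)=\frac{C'\rho^{-n}}{n^{3+r/2}(\log n)^2}\left(\exp\Big(-\frac1{2\omega n}\sum_{i=0}^r\Big(k_i-\frac{n-1}{r+1}\Big)^2\Big)+o(1)\right).$$

Several ideas are borrowed. That the preimages of a permutation depend only on the shape of its tree is due to Bousquet-Mélou [3]. Our second catalytic variable plays the part of Defant's legal spaces [6]. The discriminant comes from the quadratic method of Brown and Tutte; see [5]. Boundary problems on a kernel curve and Lyapunov functions in a wedge are standard for walks in a quadrant [9, 2]. The factor $n^{-3}(\log n)^{-2}$ also occurs for forested maps [4].

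## 2. Three-stack-sortable $r$-permutations

### 2.1. The functional equation

An $r$-permutation is a decreasing $(r+1)$-ary tree, its descents of type $i$ are the children in position $i$, and $S$ reads the tree in postorder [12]. Erasing the positions leaves a decreasing plane tree with the same postorder. Summing over positions gives a vertex with $d$ children the weight $e_d=e_d(x_0,\dots,x_r)$, the elementary symmetric function.

Define linear operators by
$$Tz^k=\sum_{d=0}^{\min(k,r+1)}e_dz^{k+1-d},\qquad Du^l=1+u+\cdots+u^l .$$

**Theorem 2.1.** *Let $F(t,z,u)$ be the unique power series in $t$ such that, with $H=1+F$,*
$$F=tu\,(zH+TF\cdot DH).\tag{2.1}$$
*Then $W(t)=[z^1]F(t,z,1)$.*

*Proof.* For a word $\tau$ with distinct letters, let $\varphi_\tau(z)$ be the total weight of the decreasing plane forests with postorder $\tau$, where $z$ marks trees. Write $\tau=\tau'n\tau''$ with $n$ largest. Then $n$ is a root, and its subtrees are the last few trees of a forest with postorder $\tau'$. Hence $\varphi_\tau=T(\varphi_{\tau'})\varphi_{\tau''}$. Also $W_n=\sum[z^1]\varphi_\tau$, summed over the two-stack-sortable permutations $\tau$ of $[n]$.

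The word $\tau$ is two-stack-sortable when $S(\tau)=S(\tau')S(\tau'')n$ avoids 231. This requires $\tau'$ and $\tau''$ to be two-stack-sortable, and nothing more if $\tau'$ is empty. Otherwise let $m$ be the largest letter of $\tau'$, which is last in $S(\tau')$. The remaining conditions are that the other letters of $\tau'$ lie below all letters of $\tau''$, and that the letters of $\tau''$ below $m$ form a prefix of $S(\tau'')$.

Let $c(\tau)$ be the number of direct-sum components of $S(\tau)$. The prefix consists of the first $i$ components of $S(\tau'')$, for any $0\le i\le c(\tau'')$, and then $c(\tau)=c(\tau')+c(\tau'')-i+1$. If $\tau'$ is empty, $c(\tau)=c(\tau'')+1$. Therefore $\sum t^{|\tau|}\varphi_\tau(z)u^{c(\tau)}$, over nonempty two-stack-sortable permutations, satisfies (2.1). ∎

The coefficient of $t^n$ has degree at most $n$ in each variable and has $O(n\log n)$-bit coefficients. This proves part 1 of Theorem 1.1.

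**Example 2.2.** With all $x_i=1$, the numbers $W_n$ begin $1,2,6,24,114$ for $r=1$ and $1,3,15,105,891$ for $r=2$. In the first case $u(1+z)^2F/z$ is the series of [8].

### 2.2. The critical point

From now on $e_0=1$ and $e_1,\dots,e_{r+1}$ are any positive numbers. We write $\vartheta_z=z\,\partial/\partial z$, and similarly for $t$ and $u$. The symbol $\lesssim$ hides a constant factor.

Put $\Phi=\sum e_dz^{1-d}$. For a series $m$ divisible by $zu$, put $m^K=m(z,1)$ and $m^A=\Phi m-Tm$. Let $K=1+F^K$ and $A=F^A=\sum_{i<r}A_i(t,u)z^{-i}$. The linear part of (2.1) is
$$L_tm=tu(zm+Tm\cdot DH+TF\cdot Dm)=\Lambda m-\alpha m^K-\beta m^A,\tag{2.2}$$
where
$$\Lambda=tu\Big(z+\Phi\cdot DH+\frac{u}{u-1}TF\Big),\qquad\alpha=\frac{tu\,TF}{u-1},\qquad\beta=tu\,DH .$$
We expand $u/(u-1)=\sum_{j\ge0}u^{-j}$. Then $\Lambda$ has nonnegative coefficients and dominates $tue_1F$ coefficientwise.

Since $TF=\Phi F-A$ and $DH=(uH-K)/(u-1)$, equation (2.1) is quadratic in $F$. Its discriminant is
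$$\Delta:=(1-\Lambda)^2=P(t,z,u,K,A_0,\dots,A_{r-1}),$$
where $P$ is analytic for $z\ne0$, $u\ne1$. Wherever $\Lambda=1$,
$$P_K=\Xi\alpha,\qquad P_{A_i}=\Xi\beta z^{-i},\qquad\text{with }\Xi=4tu^2\Phi/(u-1).\tag{2.3}$$

**Lemma 2.3.** *If $\Lambda<1$ at a point with $t,z>0$ and $u>1$, then $F$ converges near that point.*

*Proof.* In the $\ell^1$ norm weighted by this point, $\|T\|\le\Phi(z)$ and $\|D\|\le u/(u-1)$, so $\|L_t\|<1$. The implicit function theorem continues $F$ in $t$, and Pringsheim's theorem gives convergence for a larger $t$.

To increase $u$, hold $K$ fixed and read (2.1) as an equation for a series in $z$ with parameter $u$. To increase $z$, hold the $A_i$ fixed and read it as an equation for a series in $u$ with parameter $z$. In both cases the linear part has norm at most $\Lambda$, and the same argument applies. Finally, the domain of convergence is logarithmically convex. ∎

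Let $\rho$ be the supremum of the $t$ for which $\Lambda<1$ somewhere. It is positive by contraction, and finite because $\Lambda\ge te_1$.

**Lemma 2.4.** *There is a point $(\rho,z_*,u_*)$ with $u_*>1$ at which $\Lambda=1$ and $\vartheta_z\Lambda=\vartheta_u\Lambda=0$. At this point $\vartheta_z^3K$, $\vartheta_t\vartheta_zK$, $\vartheta_u^3A_i$ and $\vartheta_t\vartheta_uA_i$ are finite.*

*Proof.* The function $\Lambda$ is lower semicontinuous. It tends to infinity as $(z,u)$ leaves the compact subsets of $(0,\infty)\times(1,\infty)$, locally uniformly in $t$. For $t<\rho$ it therefore has a minimum $1-\kappa<1$ at some $(z_t,u_t)$, where it is analytic and stationary in $z$ and $u$. Let $t\uparrow\rho$ along a sequence with $(z_t,u_t)\to(z_*,u_*)$. Then $\Lambda(\rho,z_*,u_*)\le1$, and Lemma 2.3 forces equality.

The negative exponents of $z$ in $\Lambda$ are bounded, and those of $u$ come from the geometric factor. So stationarity bounds $\vartheta_zF$ and $\vartheta_uF$ along the sequence. Thus $K$ and the $A_i$ converge to their values at the limit point, and $P_K,P_{A_i}$ have positive limits by (2.3). The same control of negative exponents gives, at the minimum,
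$$\vartheta_z^2\Delta=-2\kappa\vartheta_z^2\Lambda\le0,\qquad\vartheta_z^3\Delta=-2\kappa\vartheta_z^3\Lambda\le C,$$
$$\vartheta_t\Delta=-2\kappa\vartheta_t\Lambda\le0,\qquad\vartheta_t\vartheta_z\Delta=-2\kappa\vartheta_t\vartheta_z\Lambda\le C\kappa\vartheta_t\Lambda,$$
and likewise with $u$ for $z$.

By the chain rule, each left side is a positive combination of the corresponding derivatives of $K$ and the $A_i$, plus terms involving only lower derivatives. Taken in turn, the four relations bound all these derivatives, and the third also bounds $\kappa\vartheta_t\Lambda$. Fatou's lemma gives the finiteness assertions.

The bound on third derivatives makes the second derivatives converge, so $\vartheta_z^2\Delta\le0$ at the limit point. There $\vartheta_z\Lambda$ is finite and $\Delta=(\Lambda-1)^2$, so $\vartheta_z^2\Delta=2(\vartheta_z\Lambda)^2$. Hence $\vartheta_z\Lambda=0$, and similarly $\vartheta_u\Lambda=0$. ∎

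For a *label* $a=(k,l)$ with $k,l\ge1$, put $|a|=k+l$. Let $m(a)$ be the coefficient of $z^ku^l$ in $m$, multiplied by $z_*^ku_*^l$, and let $\|m\|=\sum|m(a)|$. Unless stated otherwise, $t=\rho$ and $L=L_\rho$.

At the critical point, $\Lambda$ is the law of a random triple $(N,X,Y)$ of exponents of $t,z,u$, with $\mathbb EX=\mathbb EY=0$. Its three terms give three types of step, with probabilities $\theta_0,\theta_1,\theta_2$:

- **Type 0:** $(X,Y)=(1,1)$.
- **Type 1:** $(X,Y)=(1-d+X_1,\,1+Y_1)$. Here $d$ comes from $\Phi$, and $X_1,Y_1\ge0$ come independently of $d$ from $DH$.
- **Type 2:** $(X,Y)=(X_2,\,1+Y_2-Z)$. Here $X_2,Y_2\ge1$ come from $TF$, and $Z$ is an independent geometric variable with mean $\gamma=1/(u_*-1)$ and variance $\gamma(\gamma+1)$.

The operator $L$ moves a label $(k,l)$ by such a step, and kills it if $d>k$ or $Z>l$. The terms of $\Lambda$ of degree 1 and 2 in $t$ show that differences of steps generate $\mathbb Z^3$. So $|\Lambda|<1$ on the critical torus, except at the critical point.

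**Lemma 2.5.** $\mathbb EX^2+\mathbb EY^2=\infty$.

*Proof.* Suppose both moments are finite. We first show that the correlation of $X$ and $Y$ exceeds $-1/\sqrt2$.

Fix $z=z_*$, and let primes denote derivatives in $u$. Put $b=DH$ and $g=\mathbb EY_1=ub'/b$. The condition $\mathbb EY=0$ reads $\theta_2(\gamma-\mathbb EY_2)=1+\theta_1g$. Thus $\theta_2(\gamma-1)\ge1$ and $\gamma>2$. Since $TF\ge zF$ and $F\ge\theta_0$, we also have $\theta_2\ge\theta_0^2(\gamma+1)$. Multiplying these inequalities gives $\theta_0<\theta_2$.

Put $R_1=t(u-1)\Phi b$ and $R_2=(1+tzK-K/u)/b$. Substituting $H=((u-1)b+K)/u$ in (2.1) gives, identically in $u$,
$$R_1-R_2=(1-1/u)(\Lambda-1),\qquad tuA=R_1+R_2+t\Phi(K-u)+tz(u-1)-1+1/u .$$
So at $u_*$ the function $R=\sqrt{R_1R_2}$ agrees with $R_1$ to first order and with $(R_1+R_2)/2$ to second order. Differentiating $R_1$ and $R^2=t\Phi(u-1)(1+tzK-K/u)$ gives
$$R=\frac{\theta_1}{\gamma+1},\quad uR'=R(\gamma+1+g),\quad\frac Ku=bR(\gamma+1+2g),\quad u^2R''=-R\big(\gamma+(1+g)^2\big).$$
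The first two derivatives of $tuA$ are nonnegative. Therefore
$$\frac{\gamma}{\gamma+1}\le\theta_0+2\theta_1\Big(1+\frac g{\gamma+1}\Big),\qquad\theta_1(1+g)^2\le\gamma(\theta_0+\theta_2).\tag{2.4}$$

The identity $1=bR+(1-\theta_0)K/u$ gives $\theta_1(1+g/(\gamma+1))\le1/(b(1-\theta_0))$, and $z\le\Phi$ gives $\theta_0\le\theta_1/b$. If $b\ge4$, we get in turn $\theta_0\le\frac14$, $\theta_1\le\frac13$ and $\theta_0\le\frac1{12}$. Then (2.4) gives $\gamma/(\gamma+1)\le\frac1{12}+\frac6{11}<\frac23$, contrary to $\gamma>2$. Hence $b<4$.

So $X_1$ and $Y_1$ vanish together with probability more than $1/4$. Every positive combination $V$ of them thus has $\operatorname{Var}V\ge\frac13(\mathbb EV)^2$. Normalize both variances to 1, and let $c$ be their correlation. Then
$$2+2c\ge\tfrac43\,\mathbb EX_1\,\mathbb EY_1\ge-\tfrac43c,\qquad\text{so}\quad c\ge-\tfrac35 .$$

For $\lambda>0$ let $q=\lambda^2X^2+2\sqrt2\lambda XY+Y^2$. Always $q\ge-Y^2$, and $q\ge0$ if $X,Y\ge0$. Splitting off conditional covariances, we see that the mean of $q$ is at least $-(1+g)^2$ in type 1, and at least $\gamma(\gamma+1)-(\gamma-2)^2$ in type 2. By (2.4),
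$$\mathbb Eq\ge4\theta_2(\gamma-1)-\gamma\theta_0>0 .$$
This holds for all $\lambda$, which proves the bound on the correlation.

Now change coordinates so that the covariance is the identity. The quadrant becomes a sector of opening more than $\pi/4$. Take polar coordinates $(\varrho,\phi)$ about its bisector, and choose $\pi/8<\phi_1<\pi/4$ less than its half-opening. Choose $\epsilon>0$ so that the polynomial $Q=\varrho^4(\cos4\phi+\epsilon)$ is negative at $\phi=\pm\phi_1$. Its Laplacian is $16\epsilon\varrho^2$. Let $V=(Q-C)_+$ for $|\phi|\le\phi_1$ and $V=0$ elsewhere, with $C$ large. Let $\chi$ be a smooth cutoff at scale $R$, equal to 1 for $|a|\le R$.

Let $\mathcal E_a$ be the event $|X|+|Y|+Z\le\epsilon'|a|$, with $\epsilon'$ small and $Z=0$ in types 0 and 1. Equation (2.1) gives
$$\sum_aF(a)(V\chi)(a)\ge\sum_{V(a)>0}F(a)\,\mathbb E\big[(V\chi)(a+(X,Y));\mathcal E_a\big].$$
No term of $TF\cdot DF$ is used twice here. Indeed, the first coordinates of its two factors add up to that of the result, within $r$, so they cannot both be relatively close to it.

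On $\mathcal E_a$ we have $V\ge Q-C$. By Taylor's formula and finite variance, the expectation minus $(V\chi)(a)$ is at least $c|a|^2$ for $|a|<R/2$, and is always at least $-C'|a|^2$. But $\sum F(a)|a|^2<\infty$, and (2.1) shows that $F(k,l)>0$ for $k,l\ge2$. Letting $R\to\infty$ gives a contradiction. ∎

Put $\ell(\xi,\eta)=\mathbb Ee^{-\xi X-\eta Y}-1$, for small $\xi,\eta$ with nonnegative real parts. Thus $\Delta=\ell^2$.

**Lemma 2.6.** *There are $a_0,b_0>0$ such that $\Delta=\frac13(a_0\xi+b_0\eta)^3+o((|\xi|+|\eta|)^3)$.*

*Proof.* By Lemma 2.4, $\Delta$ is $C^3$ and $\ell=o(|\xi|+|\eta|)$. So the expansion holds with some real cubic form $Q$.

Suppose $Q$ has no mixed term. Since $\Delta_{\xi\eta}$ is $C^2$,
$$\Delta(\xi,\eta)-\Delta(\xi,0)-\Delta(0,\eta)=O(\xi\eta(\xi+\eta)^2).$$
Let $\xi,\eta\downarrow0$ with $\ell(\xi,0)=\ell(0,\eta)=h$. Then $\xi^2,\eta^2\lesssim h$, and $\xi\eta=o(h)$ by Lemma 2.5. Also
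$$\ell(\xi,\eta)-2h=\mathbb E(1-e^{-\xi X})(1-e^{-\eta Y})\ge-C\xi\eta .$$
So the mixed difference is at least $(2-o(1))h^2$ and is also $o(h^2)$, which is impossible.

Let $\zeta\ne0$ be a real zero of $Q$, so that $\ell(iy\zeta)=o(|y|^{3/2})$. For real $\zeta'$, Cauchy–Schwarz gives
$$|\ell(iy(\zeta+\zeta'))-\ell(iy\zeta)-\ell(iy\zeta')|\le2|\ell(iy\zeta)\ell(iy\zeta')|^{1/2}.$$
Hence $Q(\zeta+\zeta')=Q(\zeta')$, and $Q$ is the cube of a linear form. It has a mixed term and is nonnegative on the positive quadrant, so both coefficients are positive. ∎

### 2.3. The kernel near the critical point

Divide $k,X$ by $a_0$ and $l,Y$ by $b_0$, keeping their names. We may then take $a_0=b_0=1$, and we regard a series as the function $m(\xi,\eta)=\sum m(a)e^{-k\xi-l\eta}$. Put
$$v=\xi+\eta,\qquad y=\operatorname{Im}\xi,\qquad\varepsilon(w)=\frac{\pi}{\log(1/w)},\qquad\psi(x)=\frac{1-e^{-x}}x .$$

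Write $K=\sum K_ke^{-k\xi}$. Let $\mu$ be the finite measure with mass $P_Kk^3K_k$ at $k$, where $P_K$ is taken at the critical point. Define
$$I(\xi)=\int\big(1-k\xi+\tfrac12k^2\xi^2-e^{-k\xi}\big)k^{-2}\,d\mu(k).$$
Define $J(\eta)$ in the same way from $\sum P_{A_i}A_i$. The chain rule gives
$$\Delta_\xi=v^2+I(\xi)+O((|\xi|+|\eta|)^3),\qquad\Delta_\eta=v^2+J(\eta)+O((|\xi|+|\eta|)^3).\tag{2.5}$$
These formulas may be differentiated once, with errors of order two.

**Lemma 2.7.** *As $\xi\to0$ in the closed right half-plane, $I(\xi)\sim\varepsilon(|\xi|)^2\xi^2$ and $I'(\xi)\sim2\varepsilon(|\xi|)^2\xi$. The same holds for $J$.*

*Proof.* Put $f=I/\xi^2$, $\tilde f=J/\eta^2$ and $E=f+\tilde f$. On the positive axis these functions are increasing and concave, and they vanish at 0. We have $f(w)\asymp\int\min(1,kw)\,d\mu$. Hence $|I^{(j)}(\xi)|\lesssim|\xi|^{2-j}E(|\xi|)$ for $j\le2$, and likewise for $J$. At $\xi=\eta=w>0$,
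$$I'(w)+J'(w)+O(w^2)=(\partial_\xi-\partial_\eta)^2\Delta\ge2\ell\,\mathbb E\big[(X-Y)^2e^{-w(X+Y)}\big]\gtrsim w^{3/2}.$$
Thus $E(w)\gtrsim\sqrt w$.

*A zero of $\ell$.* Fix $\xi=iy\ne0$, and consider $\ell$ on the half-disc $|v|\le|y|$, $\operatorname{Re}v\ge0$. On the diameter, $\operatorname{Re}\ell<0$. On the semicircle, $\ell\sim v^{3/2}/\sqrt3$, the sign being fixed by the endpoints. So $\ell$ winds once and has a zero inside. There $\Delta_\xi=\Delta_\eta=0$, and (2.5) gives
$$v^2=-I(iy)+O(|y|^3)=-J(-iy+v)+O(|y|^3).$$
Therefore $v=O(|y|\sqrt{E})$ and, with $E=E(|y|)$,
$$h(y):=f(iy)-\tilde f(-iy)=-J'(-iy)\,v/y^2+O(E^2)=O(E^{3/2}).\tag{2.6}$$

*Slow variation.* By Cauchy's formula on two half-discs of small radius $y_0$, the expression
$$\frac1{2\pi}\int_{-y_0}^{y_0}\frac{h(y)\,dy}{x-iy}+\Theta(x),$$
with $\Theta$ analytic in the disc, equals $f(x)$ for $x>0$ and $\tilde f(-x)$ for $x<0$. Hence, for $0<x\le y_0/2$,
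$$xE'(x)+|f(x)-\tilde f(x)|\le C\int_0^{y_0}\frac{E(y)^{3/2}x\,dy}{x^2+y^2}+C(y_0)x,\tag{2.7}$$
where $C$ does not depend on $y_0$.

Let $E^*=\sup_{w\le y\le y_0}E(y)/\sqrt y$. Integrating (2.7) from $w$, and using $E(2x)\le2E(x)$, gives
$$E^*\le2E(w)/\sqrt w+C\sqrt{E(y_0)}\,E^*+C(y_0).$$
For small $y_0$ it follows that $E(y)\lesssim E(w)\sqrt{y/w}$ when $w\le y\le y_0$. The right side of (2.7) is then $O(E(x)^{3/2})$. So $f\sim\tilde f$, and both are slowly varying.

Consequently
$$\int\min(kw,1/kw)\,d\mu\lesssim f(2w)-f(w)=o(f(w)).$$
In the integrals for $I/\xi^2$ and $I'/\xi$ we may therefore replace the kernels by $\frac12$ and $1$ times the indicator of $k>1/|\xi|$. This gives $I(\xi)\sim\xi^2f(|\xi|)$ and $I'(\xi)\sim2\xi f(|\xi|)$, and the same for $J$.

*The constant.* Now the zero satisfies $v\sim|y|\sqrt f$, and (2.6) gives $h(y)\sim2i\operatorname{sgn}(y)f(|y|)^{3/2}$. By dominated convergence,
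$$wf'(w)\sim-\frac{f(w)^{3/2}}{2\pi}\int_{\mathbb R}\frac{2i\operatorname{sgn}(y)}{(1-iy)^2}\,dy=\frac2\pi f(w)^{3/2}.$$
Integration gives $f\sim\varepsilon^2$. ∎

Put $s=\varepsilon(|y|)|y|$. By (2.5), both $\Delta_\xi$ and $\Delta_\eta$ equal $v^2-s^2+o((|v|+|s|)^2)$. Integrating from the zero found above, with $y$ fixed, we get uniformly near the origin
$$\Delta=\tfrac13(v-s)^2(v+2s)+o\big((|v|+|s|)^3\big).\tag{2.8}$$

By Rouché's theorem, for $0<\operatorname{Re}\xi\le s/2$ the function $\ell(\xi,\cdot)$ has a simple zero with $v\sim s$. We use two contours on this zero set, both parametrized by increasing $y\in[-y_0,y_0]$:
$$\mathcal C:\ \operatorname{Re}\xi=s/2,\qquad\qquad\mathcal C':\ \operatorname{Re}\xi=|y|^{9/8}.$$
For either contour, close its $\xi$- and $\eta$-projections by circular arcs on the right. Call the resulting domains $\Omega$ and $\tilde\Omega$.

Put $\sigma(\xi)=\xi\sqrt{f(\xi)}$ and $\tilde\sigma(\eta)=-\eta\sqrt{\tilde f(\eta)}$. Then $\sigma'\sim\varepsilon$ and $\tilde\sigma'\sim-\varepsilon$, so both maps are injective near 0. Along the contour, (2.5) gives $I-J=O(|y|^3)$. Differentiating $\Delta_\xi=\Delta_\eta=0$ gives $dv=O(\varepsilon)\,dy$ and $dI-dJ=O(y^2)\,dy$. Hence
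$$\sigma-\tilde\sigma=O(y^2/\varepsilon),\qquad d\sigma-d\tilde\sigma=O(|y|/\varepsilon)\,dy.\tag{2.9}$$

Call a small point $\xi_0\in\Omega$ *admissible* if its distance from the boundary is at least $|\xi_0|^{9/8}$. Use the same definition in $\tilde\Omega$.

**Lemma 2.8.** *Let $p,\tilde p$ be analytic in the right half-plane near 0. Suppose they are $O(|\xi|^{-b})$ in $\Omega$ and $O(|\eta|^{-b})$ in $\tilde\Omega$, with $0<b<1/2$. Put $h=p(\xi)+\tilde p(\eta)$ on the contour. For admissible points, the expression*
$$\frac1{2\pi i}\int\frac{h\,d\sigma}{\sigma_0-\sigma}+\frac1{2\pi i}\int\tilde p\Big(\frac{d\tilde\sigma}{\sigma_0-\tilde\sigma}-\frac{d\sigma}{\sigma_0-\sigma}\Big)+\Theta(\sigma_0)\tag{2.10}$$
*equals $p(\xi_0)$ at $\sigma_0=\sigma(\xi_0)$, and equals $-\tilde p(\eta_0)$ at $\sigma_0=\tilde\sigma(\eta_0)$. Here $\Theta$ is analytic near 0 and is bounded in terms of $p,\tilde p$ on the arcs.*

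*If also $h=O(|y|^{1-b})$, there is a constant $c$ such that*
$$p(\xi_0)=c+O(|\xi_0|^{5/6-b}),\qquad\tilde p(\eta_0)=-c+O(|\eta_0|^{5/6-b}).$$

*Proof.* By (2.9), the two images of the contour can be deformed into each other without meeting $\sigma_0$. Together the two arcs wind once around $\sigma_0$. So $\sigma_0$ lies in exactly one of $\sigma(\Omega)$ and $\tilde\sigma(\tilde\Omega)$. Combining Cauchy's formulas on the two domains gives (2.10).

For the last assertion, let $c$ be the value of (2.10) at $\sigma_0=0$, and put $d=|\xi(y)-\xi_0|$. Up to logarithmic factors, the bracket in (2.10) is $O(|y|/d+y^2/d^2)\,dy$. Up to such factors, the ranges $|y|<|\xi_0|/2$ and $|y|>2|\xi_0|$ contribute $O(|\xi_0|^{1-b})$ to the difference from $c$. The middle range contributes $O(|\xi_0|^{7/8-b})$. The estimate for $\tilde p$ is the same. ∎

We now let $t$ move. For later use we also mark the statistic
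$$M=\sum_{\text{vertices}}d(r+1-d),$$
where $d$ is the number of children. Put $t=\rho e^{-\delta}$ and replace $e_d$ by $e_de^{-\delta'd(r+1-d)}$. Throughout, $\operatorname{Re}\delta\ge0$ and $0\le\delta'\le\theta|\delta|$, with $\theta$ fixed. A step now has a further coordinate $M$, with $0\le M\lesssim N$.

Write $K=\sum K_{n,n',k}e^{-\delta n-\delta'n'-k\xi}$. Let $\nu_N$ and $\nu_M$ be the finite measures with masses $P_KnkK_{n,n',k}$ and $P_Kn'kK_{n,n',k}$. Define $\tilde\nu_N,\tilde\nu_M$ likewise from $\sum P_{A_i}A_i$.

**Lemma 2.9.** *There is $c_N>0$ such that $\nu_N(k>R)$ and $\tilde\nu_N(l>R)$ both equal $(c_N+o(1))\varepsilon(1/R)$. At the critical point, $\Delta_\delta=\Delta_{\delta\xi}=\Delta_{\delta\eta}=0$. The same statements hold for $M$ and $\delta'$, with a constant $c_M\ge0$. Moreover,*
$$\vartheta_t\Lambda(w,w)+\vartheta_t\Lambda(w,0)\lesssim\varepsilon(w)w^{-1/2}.\tag{2.11}$$

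*Proof.* At $\delta=0$, the chain rule gives $-\Delta_\delta=p_1(\xi)+p_2(\eta)+O((|\xi|+|\eta|)^2)$, where
$$p_1=c_0+c_1\xi+\xi\int(1-\psi(k\xi))\,d\nu_N,\qquad p_2=c_2\eta+\eta\int(1-\psi(l\eta))\,d\tilde\nu_N .$$
Also $-\Delta_\delta=2\ell\,\vartheta_t\Lambda$. At real points with $\ell>0$, this shows that $\vartheta_t\Lambda$ is finite. It is then finite on $\mathcal C$, so $\Delta_\delta$ vanishes there and $c_0=0$.

Apply Lemma 2.8 to $p_1/\sigma$ and $p_2/\tilde\sigma$, with $b=1/7$. We obtain
$$p_1(w)=c_N\sigma(w)+O(w^{5/3}),\qquad p_2(w)=-c_N\tilde\sigma(w)+O(w^{5/3}).$$
Dividing by $w$ shows that $c_1=c_2=0$. We have $c_N>0$ because $2\ell\,\vartheta_t\Lambda\gtrsim w^{3/2}$ at $(w,w)$. Estimate (2.11) follows.

Finally, $\int(1-\psi(kw))\,d\nu_N\sim c_N\varepsilon(w)$. Compare the kernel with the indicators of $k>w^{-1\pm\epsilon}$, and let $\epsilon\to0$. This gives the tail of $\nu_N$. The other measures are treated in the same way. ∎

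From now on, put $\varepsilon_\delta=\varepsilon(|\delta|^{1/2})$ and $w_\delta=(\varepsilon_\delta|\delta|)^{1/2}$.

**Lemma 2.10.** *Formula (2.8) holds uniformly for small $\delta$, with*
$$s^2=\varepsilon(|y|)^2y^2+\varepsilon_\delta(c_N\delta+c_M\delta'),\qquad|\arg s|\le\pi/4 .$$
*For small imaginary $\xi$ and $\eta$,*
$$|\Lambda|\le\exp\big(-c(|v|+|s|)^{3/2}\big).\tag{2.12}$$

*Proof.* We have $\mathbb P(X+Y>1/w)\lesssim\ell(w,w)\lesssim w^{3/2}$. Splitting at $X+Y=1/w_\delta$ and using (2.11) gives
$$|\ell(0,0;\delta,\delta')|\lesssim\mathbb E\min(1,|\delta|N)\lesssim w_\delta^{3/2}.\tag{2.13}$$
For real $\delta$ and $\delta'=0$, expand $P$ to first order and use $\Delta_\delta=0$. This gives
$$\sum K_{n,n',k}(e^{-\delta n}-1+\delta n)\lesssim\delta^{3/2},\qquad\text{hence}\qquad\sum K_{n,n',k}\,n\min(1,|\delta|n)\lesssim|\delta|^{1/2},$$
and likewise for the $A_i$.

Thus the first derivatives of $K$ and the $A_i$ differ from their critical values by $O(|\xi|+|\eta|+|\delta|^{1/2})$. Integrating $\Delta_{\xi\delta}$ and $\Delta_{\xi\delta'}$, we see that the parameters change $\Delta_\xi$ by
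$$-\int\big(1-e^{-k\xi}\psi(\delta n+\delta'n')\big)(\delta\,d\nu_N+\delta'\,d\nu_M)+O\big(|\delta|(|\xi|+|\eta|+|\delta|^{1/2})\big).$$

Fix a small $\epsilon>0$. If $|\xi|>|\delta|^{1/2-\epsilon}$, this change is $O(|\delta|)$, which is negligible beside $(|v|+|s|)^2$. Otherwise split the range of $k$ into three parts.

- For $k\le R=|\delta|^{-1/2+2\epsilon}$, the integral of the bracket is $O(R|\xi|+R|\delta|^{1/2})=O(|\delta|^\epsilon)$.
- For $k\ge R'=|\delta|^{-1/2-2\epsilon}$, we use $\nu_N(k\ge R',\,n\le n_0)\lesssim n_0/R'^2$ with $n_0=|\delta|^{-1-\epsilon}$. The bracket is $1+O(|\delta|^\epsilon)$ outside a set of mass $O(|\delta|^\epsilon)$.
- The remaining range has mass $O(\epsilon\varepsilon_\delta)$, by Lemma 2.9.

The same applies to $\Delta_\eta$. So both derivatives again equal $v^2-s^2+o((|v|+|s|)^2)$.

By this and (2.13), $\ell\sim v^{3/2}/\sqrt3$ on the semicircle $|v|=|y|+|\delta|^{1/2}$ when $\xi=iy$. The winding argument gives a zero of $\ell$, and $v\sim s$ at that zero. Integrating from it proves (2.8).

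For imaginary $\xi,\eta$ we have $\operatorname{Re}\ell\le0$. By homogeneity and compactness, (2.12) follows if $(v-s)^2(v+2s)$ is never a nonpositive real number for $(v,s)\ne0$. This is clear for $s=0$. Otherwise put $\phi_1=\arg(s-v)$ and $\phi_2=\arg(2s+v)$. Both lie in $(-\pi/2,\pi/2)$, and
$$|\tan\phi_1+2\tan\phi_2|=3|\tan\arg s|\le3 .$$
If $2\phi_1+\phi_2=\pm\pi$, the left side would be $\cot(|\phi_2|/2)+2\tan|\phi_2|\ge4$. ∎

### 2.4. The linearized equation

Put $\mathcal W(m)=[z^1]m(z,1)$. Let $1_a$ be the unit mass at $a$, and define
$$m_a=\sum_{j\ge0}L^j1_a,\qquad G(a)=\mathcal W(m_a),\qquad G_0(a)=\frac1{2\pi i}\int_{\mathcal C}e^{-k\xi-l\eta}\,d\sigma .$$
On $\mathcal C$ the integrand is at most $e^{-|a|s/3}$, and $|d\sigma|\asymp|ds|$. Hence $G_0(a)=O(1/|a|)$.

With $\alpha,\beta$ taken at the critical point, put
$$p_m(\xi)=\alpha m^K,\qquad\tilde p_m(\eta)=\beta m^A|_{z=z_*},\qquad\Psi_m(w)=p_m(w)+\tilde p_m(w).$$
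Then $\Psi_{m_a}(0)\le1$, since it is the probability that the walk from $a$ is killed. Applying (2.2) to the partial sums of $m_a$ gives $\ell(w,w)m_a(w,w)\lesssim1$. So, uniformly in $a$,
$$\sum_{|b|\le R}m_a(b)\lesssim R^{3/2}.\tag{2.14}$$

**Lemma 2.11.** *There is $\kappa_0>0$ such that $G(a)=\kappa_0G_0(a)+o(1/|a|)$.*

*Proof.* Let $n_a=\sup_{0<w\le w_0}w^{5/4}\Psi_{m_a}(w)$, for a small fixed $w_0$. On $\mathcal C$, equation (2.2) gives
$$p_{m_a}+\tilde p_{m_a}=e^{-k\xi-l\eta}+O\big(|y|\Psi_{m_a}(s/3)\big).$$
Therefore (2.10) gives
$$p_{m_a}(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{-k\xi-l\eta}\,d\sigma}{\sigma(w)-\sigma}+O(n_aw^{-1/3}),\tag{2.15}$$
and the corresponding formula for $-\tilde p_{m_a}(w)$. The integral term is $O(1/(|a|\sigma(w)))$. For fixed $w$, it equals $G_0(a)/\sigma(w)+O(|a|^{-2})$.

Let $|a|\to\infty$, and divide $m_a$ by $\max(n_a,1/|a|)$. The quotients are bounded at each point $(w,w)$, because (2.2) gives $\ell m_a\lesssim\Psi_{m_a}$ there. Along a subsequence they converge to some $m\ge0$ with $m=Lm$. Along a further subsequence, $G_0(a)$ divided by the same quantity tends to some $c(m)$. By (2.15),
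$$p_m(w)=\frac{c(m)}{\sigma(w)}+O(w^{-1/3}),\qquad\tilde p_m(w)=-\frac{c(m)}{\tilde\sigma(w)}+O(w^{-1/3}).$$
If $m\ne0$, then $\mathcal W(m)>0$, since steps with $d=2$ lead from every label to one with a single tree.

*The upper bound.* Suppose $c(m)=0$. Lemma 2.8 on $\mathcal C$, with $b=2/5$, shows that $p_m$ and $\tilde p_m$ have opposite limits at 0. Both are nonnegative and nonincreasing, so they vanish, and $m=0$.

If $|a|n_a\to\infty$ along a subsequence, then $c(m)=0$. But (2.15) shows that the supremum defining $n_a$ is attained at $w$ bounded away from 0, so $m\ne0$. This contradiction proves $n_a\lesssim1/|a|$, and hence $G(a)\lesssim1/|a|$.

*The constant.* It remains to show that $\mathcal W(m)$ is a fixed multiple of $c(m)$. Let $m$ now be a real linear combination of two limits, with $c(m)=0$. We prove that $\mathcal W(m)=0$.

We know that $\Psi_{|m|}(w)\lesssim w^{-1}/\varepsilon(w)$. Apply Lemma 2.8 on $\mathcal C'$ to $\sigma p_m$ and $\tilde\sigma\tilde p_m$, with $b=1/7$. Its constant is $c(m)=0$. So
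$$p_m(\xi)=O(w^{-2/5})\qquad\text{for }\operatorname{Re}\xi\ge w/2,\ |\xi|\le2w^{9/10}.$$
Exchanging the roles of $\xi$ and $\eta$ gives the same bound for $\tilde p_m$.

On the torus $\operatorname{Re}\xi=\operatorname{Re}\eta=w$ we use $m=(\alpha m^K+\beta m^A)/\ell$. Put $\lambda=|\xi|+|\eta|$.

- If $\lambda\le w^{9/10}$, the numerator is $O(w^{-2/5})$. By (2.8), $|\ell|\gtrsim w^{3/2}$ unless $|v-s|<w/4$. On that disc we use the maximum principle in $\eta$. Thus $m=O(w^{-19/10})$.
- If $\lambda>w^{9/10}$, then (2.8) and aperiodicity give $|m|\le w^{-1-o(1)}\lambda^{-3/2}$.

Parseval's identity now gives $\sum m(a)^2e^{-2w|a|}\le w^{-29/10-o(1)}$. By Cauchy–Schwarz,
$$\sum_{|a|\le R}|m(a)|/|a|\le R^{29/20+o(1)}.$$

Take $j=\lfloor w^{-3/2}\rfloor$. We have $|m|\le L|m|$ and $\mathcal W(L^i1_a)\lesssim\Lambda(w,w)^ie^{-w|a|}$. Therefore
$$\mathcal W(|m|)\le\frac1j\sum_{i<j}\mathcal W(L^i|m|)\lesssim\frac1j\sum_{|a|\le R}\frac{|m(a)|}{|a|}+\sum_{|a|>R}|m(a)|e^{-w|a|}.$$
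With $R=w^{-51/50}$, both terms tend to 0 with $w$. So all limits satisfy $\mathcal W(m)=\kappa_0c(m)$ for a single $\kappa_0>0$, and the lemma follows. ∎

For the rest of this section and the next, $\operatorname{Re}\delta>0$, $w=w_\delta$, and primes on $F$ and $W$ denote $\vartheta_t$. The entries of $L_t$ are bounded in modulus by those of $L$.

**Lemma 2.12.** *For small $\delta$, we have $\|(1-L_t)^{-1}\|\lesssim w^{-3/2}$ and $\|F'\|\lesssim w^{3/2}/|\delta|$.*

*Proof.* Take $j=\lceil C_1w^{-3/2}\rceil$, with $C_1$ large. Consider the sum $(X^{(j)},Y^{(j)})$ of $j$ critical steps. By (2.8) and the usual tail bound from characteristic functions, with probability at least $9/10$ it satisfies
$$|Y^{(j)}|\le C_2/w,\qquad|X^{(j)}-Y^{(j)}|\le C_2\varepsilon_\delta/w,$$
where $C_2=O(C_1^{2/3})$. This region contains $O(C_2^2\varepsilon_\delta/w^2)$ lattice points.

By (2.12) and Parseval's identity, the squared $\ell^2$ norm of $\Lambda(t)^j$ is $O(e^{-cC_1}w^2/\varepsilon_\delta)$. Cauchy–Schwarz now gives $\|\Lambda(t)^j\|\le1/2$ for a fixed large $C_1$.

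Let $q$ be the probability that the critical walk from $a$ is killed within $j$ steps. Then
$$\|L_t^j1_a\|\le\min(1-q,\tfrac12+q)\le\tfrac34 .$$
This proves the first bound. Since $(1-L_t)F'=F$, it also gives $\|F'\|\le4\sum_{i<j}\|L^iF(\rho)\|$.

Put $V(a)=(1-e^{-wk})^2$. One step increases the mean of $V$ by at most $\ell(2w,0)e^{-2wk}\lesssim w^{3/2}e^{-2wk}$. Also $\sum F(a)V(a)\lesssim w^{3/2}$, since $\Lambda$ dominates $tue_1F$. By (2.11), the series $\sum_iL^iF(\rho)=F'(\rho)$ is $O(\varepsilon_\delta w^{-1/2})$ at $(2w,0)$. Hence, for every $i$,
$$\sum_a(L^iF(\rho))(a)V(a)\lesssim\varepsilon_\delta w .$$
Since $1\le2V+2e^{-2wk}$, summing over $i<j$ gives $\|F'\|\lesssim\varepsilon_\delta w^{-1/2}=w^{3/2}/|\delta|$. ∎

### 2.5. The number of three-stack-sortable $r$-permutations

We now prove part 2 of Theorem 1.1. Put $B(m,m')=tu(Tm\cdot Dm'+Tm'\cdot Dm)$. Differentiating (2.1) gives $(1-L_t)F^{(j)}=U_j$, where
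$$\begin{aligned}U_2&=B(F',F')+2F'-F,\\U_3&=3B(F',F'')+3F''-3F'+F,\\U_4&=4B(F',F''')+3B(F'',F'')+4F'''-6F''+4F'-F .\end{aligned}$$
Lemma 2.12 gives successively $\|U_j\|\lesssim w^3|\delta|^{-j}$ and $\|F^{(j)}\|\lesssim w^{3/2}|\delta|^{-j}$.

By (2.14), the mass of $|F^{(j)}|$ on $|a|\le R$ is also $O(R^{3/2}\|U_j\|)$. Summing over dyadic $R$, we obtain for $j\ge2$ and $b\in\{1,5/4\}$
$$\sum_a|F^{(j)}(a)|\,|a|^{-b}\lesssim w^{b+3/2}|\delta|^{-j}.$$
The operator $B$ adds labels, apart from a decrease with a geometric tail. Consequently
$$\sum_a|U_j(a)|\,|a|^{-b}\lesssim w^{b+3}|\delta|^{-j}\qquad(j=3,4).\tag{2.16}$$
Since $|W^{(j)}|\le\sum G(a)|U_j(a)|$, Lemma 2.11 gives
$$|W^{(j)}|\lesssim\varepsilon_\delta^2|\delta|^{2-j}\qquad(j=3,4).\tag{2.17}$$

If $t$ stays away from $\rho$ in the disc $|t|<\rho$, these derivatives are bounded. Indeed, the move $(X,Y)$ of type 0 is always available with both $N=1$ and $N=2$. These contributions partly cancel, so $\|L_t\|$ is bounded away from 1.

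Next let $\delta>0$ be real, and put
$$U=(1-L)F'''=U_3+(L_t-L)F''' .$$
By (2.13), $\|F(\rho)-F(t)\|\lesssim w^{3/2}$. So $U$ satisfies the same bounds as $U_3$. We have $W'''=\sum G(a)U(a)$. By Lemma 2.11, and (2.16) with both values of $b$,
$$W'''=\frac{\kappa_0}{2\pi i}\int_{\mathcal C}U\,d\sigma+o(w^4\delta^{-3}).$$

Write $y=xw/\varepsilon_\delta$. The range $|x|<1/R$ contributes $O(R^{-1}w^4\delta^{-3})$ to the integral, by the bound on $\|U\|$. The range $|x|>R$ contributes $O(R^{-1/4}w^4\delta^{-3})$, by (2.16) with $b=5/4$. It therefore suffices to take the limit for $x$ in compact sets avoiding 0.

On $\mathcal C$, equation (2.2) gives $U=\alpha(F''')^K+\beta(F''')^A$. The $j$th derivatives of $K$ and the $A_i$ are $O(\|U_j\|)$, because killing probabilities are at most 1. So (2.3) and the chain rule give
$$\vartheta_t^3\Delta=\Xi U+O(w^3\delta^{-2}).$$

Lemma 2.10 holds for complex $\delta$, so its limit may be differentiated. In $(v-s)^2(v+2s)=v^3-3s^2v+2s^3$, only the last term survives three derivatives. With $q=c_N+c_M\delta'/\delta$, we find
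$$\vartheta_t^3\Delta\sim\frac{c_N^3w^3\delta^{-3}}{4(x^2+q)^{3/2}},\qquad d\sigma\sim iw\,dx .$$
Since $\int_{\mathbb R}(x^2+q)^{-3/2}dx=2/q$, there is $C>0$ such that
$$W'''\sim\frac{C}{(\delta+p\delta')\log^2\delta},\qquad p=c_M/c_N .\tag{2.18}$$

Put $\delta=\zeta/n$ and $\delta'=\theta/n$. By (2.17), (2.18) and Vitali's theorem,
$$n^{-2}(\log n)^2\,W''''\longrightarrow C(\zeta+p\theta)^{-2}\qquad(\operatorname{Re}\zeta>0).$$
Apply Cauchy's coefficient formula to $W''''$ on the circle $\operatorname{Re}\zeta=1$. By (2.17) and the bound away from $\rho$, the normalized integrand is $O(|\zeta|^{-3/2})$. Dominated convergence gives
$$W_n\;\mathbb E_ne^{-\theta M/n}\sim Ce^{-p\theta}\rho^{-n}n^{-3}(\log n)^{-2},\tag{2.19}$$
where $\mathbb E_n$ is the weighted average in size $n$. The case $\theta=0$ is the required asymptotic formula.

For the last assertion of part 2 we use the theorem of André, Chudnovsky and Katz [1]. It says that a D-finite series with integer coefficients and positive radius of convergence satisfies a Fuchsian equation with rational exponents. Near $\rho$, such a series is a finite sum of terms $\delta^a(\log\delta)^j$ times holomorphic functions, with $j$ a nonnegative integer. But (2.18) gives
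$$W''(\rho)-W''(t)\sim C/\log(1/\delta),$$
which no such sum can satisfy. ∎

### 2.6. The number of three-stack-sortable $r$-permutations with descents

Take all $x_i=1$, and choose a three-stack-sortable $r$-permutation of $[n]$ uniformly at random. By (2.19), $M/n\to p$ in probability.

With $\delta'=1$ we have $\Lambda(\rho,z_*,u_*)<1$. Lemma 2.3 then shows that $\mathbb E_ne^{-M}$ is exponentially small. Hence, for some $c>0$, the event $M<cn$ has exponentially small probability. In particular $p>0$.

Condition on the underlying decreasing plane tree. A vertex with $d$ children uses a uniform $d$-subset of the $r+1$ positions, independently of the other vertices. So $(k_0,\dots,k_r)$ is a sum of independent vectors. Each coordinate has mean $(n-1)/(r+1)$. The covariance is $M/(r(r+1))$ times the orthogonal projection onto the hyperplane of sum zero.

The summands have finitely many possible laws. Those with $1\le d\le r$ are aperiodic on the integer lattice of that hyperplane, which has covolume $\sqrt{r+1}$. The classical local limit theorem therefore applies, uniformly over trees with $M\ge cn$. Averaging over the tree, with $\omega=p/(r(r+1))$, gives
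$$\frac{W(k_0,\dots,k_r)}{W_n}=\frac{\sqrt{r+1}}{(2\pi\omega n)^{r/2}}\left(\exp\Big(-\frac1{2\omega n}\sum_i\Big(k_i-\frac{n-1}{r+1}\Big)^2\Big)+o(1)\right).$$
Together with (2.19), this proves part 3 and completes the proof of Theorem 1.1. ∎

## 3. Further remarks

**Remark 3.1.** For two passes, Xu's total $2(r+1)((2r+1)n)!/(n!(2rn+2)!)$ is hypergeometric in $n$. Theorem 1.1 shows that for three passes the total satisfies no linear recurrence with polynomial coefficients, whatever $r$ is. So no product formula of that kind exists.

**Remark 3.2.** The proof of the asymptotic formula used only the positivity of $e_1,\dots,e_{r+1}$. It therefore applies to decreasing plane trees with a two-stack-sortable postorder and arbitrary positive weights on the degrees up to $r+1$.

**Remark 3.3.** We have no closed forms for $\rho$, $C$ or $\omega$. Part 3 gives an asymptotic equivalent only for descent numbers within $O(\sqrt n)$ of their mean. We do not know an equation like (2.1) for four or more passes.
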